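\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorema}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\VV}{{\mathbb V}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\val}{\operatorname{val}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Hard Lefschetz and isolated fixed points]{Hard Lefschetz, isolated fixed points and the caustic of quantum cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

Karshon asked whether a closed symplectic manifold with a Hamiltonian circle action with isolated fixed points has the hard Lefschetz property. We show that it does, in every dimension, provided that the quantum cohomology of an auxiliary space loses only one idempotent at a generic point of its caustic. We have not been able to remove this proviso.

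\section*{Introduction}

A closed symplectic manifold $(M^{2n},\omega)$ has the \emph{hard Lefschetz property} if multiplication by $[\omega]^j$ maps $H^{n-j}(M)$ bijectively onto $H^{n+j}(M)$ for every $j$. In 2005 Karshon asked whether this is forced by a Hamiltonian circle action with isolated fixed points. Tolman asked the weaker question whether the even Betti numbers of such a manifold are unimodal \cite[Problems 4.2 and 4.3]{BIRS}.

In dimension four these manifolds are toric \cite{Ka}, but in dimension six they need not carry an invariant K\"ahler structure \cite{To}. If the fixed points are not isolated, hard Lefschetz can fail \cite{Ch1}. Unimodality is known for semifree actions \cite{TW}, for index-increasing moment maps \cite{Ch2}, and in dimensions eight \cite{CK} and ten \cite{Ch3}. These results rest on localization in equivariant cohomology.

The goal of this paper is to approach both questions through holomorphic curves. The auxiliary space is the reduced space
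\begin{equation}\label{eq:X}
 X=\{(\zeta,x)\in\CC^{m+1}\times M \mid |\zeta|^2=H(x)\}/S^1 ,
\end{equation}
where $H$ is the moment map. For $m=0$ this is Lerman's symplectic cut \cite{Le}. We take $H>0$ and $m$ large, so that $X$ is a bundle over $\CC P^m$ with fibre $M$. Its big quantum cohomology turns out to be a convergent, generically semisimple family of algebras. The \emph{caustic} is the hypersurface along which these algebras fail to be semisimple. Informally, our result is the following.

\begin{quote}
If only two idempotents merge at a generic point of the caustic, then $(M,\omega)$ satisfies hard Lefschetz and the Hodge--Riemann relations.
\end{quote}

Nothing is assumed about the dimension, the weights, or the position of $[\omega]$ relative to $c_1$. The result is nevertheless conditional, and so falls short of answering the two questions. We discuss the status of the hypothesis in \S1.

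The proof uses the $tt^*$ metrics of Cecotti--Vafa \cite{CV}, Dubrovin \cite{D1} and Hertling \cite{He2}. Iritani \cite{I3} deduced the existence of such metrics near the large radius limit from classical Hodge theory. We argue in the opposite direction. Let $Q$ be the quantum parameter of the base $\CC P^m$, and magnify the eigenvalues of the Euler field by a factor $r$. For very large $r$ the metric is positive on the whole disc $|Q|\le1$. Because of the circle action, it stays positive on the boundary of the disc for much smaller $r$. A maximum principle then carries positivity to the interior. For these smaller $r$ the interior reaches the classical limit, where positivity implies hard Lefschetz.

The paper is organized as follows. In \S1 we state the theorem, and in \S2 we prove convergence and semisimplicity. In \S3 we define positivity, examine two models, and prove the maximum principle. We study the boundary of the disc in \S4 and its interior in \S5. The hypothesis on the caustic enters only through \S5. We prove the theorem in \S6, and in \S7 we apply it to Duistermaat--Heckman functions.

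\section{The auxiliary space and its caustic}

Let $M$ be closed and connected, with $N$ isolated fixed points and moment map $H>0$. All cohomology below is even, and \emph{degree} means half the usual degree. The Hodge--Riemann relations say that, for $2k\le n$, the form $(-1)^k\int xy\,\omega^{n-2k}$ is positive definite on the classes of degree $k$ killed by $\omega^{n-2k+1}$.

Let $m>n$. The ring $H^*(X)$ is $H^*_{S^1}(M)/(u^{m+1})$, of dimension $\nu=(m+1)N$. The equivariant parameter $u$ maps to the hyperplane class $h$. The equivariant symplectic class maps to the class $\varpi$ of the reduced form. Finally $c_1(X)=(m+1)h+c$, where $c$ is the image of the equivariant first Chern class.

Each fixed point $p$ gives a section $P_p\cong\CC P^m$ of $X$. A homogeneous class $\phi$ restricts to $\phi(p)h^{\deg\phi}$ on $P_p$, where we put $\phi(p)=0$ if $\deg\phi>m$. Thus $\varpi(p)=H(p)$. The normal Euler class of $P_p$ is $e(p)h^n$, and $e(p)$ has sign $(-1)^{j(p)}$, where $2j(p)$ is the Morse index of $-H$ at $p$.

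The classes of invariant pairs close to $(\omega,H)$, together with the nonnegative multiples of $h$, generate an open convex cone $\cK$ of deformation equivalent symplectic classes. As a subset of $H^2_{S^1}(M)$ it does not depend on $m$. Call $A\in H_2(X)$ \emph{positive} if it pairs positively with all of $\cK$. By deformation invariance, every nonzero class with a nonzero Gromov--Witten invariant is positive.

For $t\in H^*(X;\CC)$ let $\star$ be the big quantum product at $t$, a class $A$ being weighted by $e^{t(A)}$. A generic circle in the torus acting on (\ref{eq:X}) has isolated fixed points. So, by Proposition~\ref{prop:conv} below, the product converges absolutely on a connected open set $\cU$ and generically has $\nu$ characters. Our hypothesis is
\begin{equation}
\begin{gathered}
\text{\em outside an analytic subset of $\cU$ of codimension two,}\\
\text{\em the algebra $(H^*(X),\star)$ has at least $\nu-1$ characters.}
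\end{gathered}\tag{$*$}
\end{equation}

\begin{theorema}\label{th:1}
There is an $m_0$, depending on $(M,\omega,H)$, with the following property. If $(*)$ holds for some $m\ge m_0$, then $(M,\omega)$ satisfies hard Lefschetz and the Hodge--Riemann relations. In particular $b_0\le b_2\le\dots\le b_{2\lfloor n/2\rfloor}$.
\end{theorema}

\begin{remark*}
Janda \cite[\S2.2]{Ja} states $(*)$ for every generically semisimple Frobenius manifold. That statement would make Theorem~\ref{th:1} unconditional, but we do not rely on it. It is deduced from Hertling's classification \cite[Chapter~4]{He1}, which assumes that only one idempotent is lost. Reyes \cite{Re}, who also takes this as an assumption, points to Frobenius manifolds in which more are lost. We do not know whether $(*)$ holds for all the spaces (\ref{eq:X}).
\end{remark*}

We will need one class on $X$ for which the conclusion is elementary.

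\begin{lemma}\label{lem:morse}
For large $m$, the class $\varpi+h$ satisfies hard Lefschetz and the Hodge--Riemann relations on $X$.
\end{lemma}

\begin{proof}
For $2k\le m+n$, localization gives the Lefschetz form in degree $k$ as
\[
 \sum_p x(p)y(p)\,(H(p)+1)^{d}/e(p),\qquad d=m+n-2k .
\]
The classes of degree $k$ have a basis $x_p$, indexed by the $p$ with $j(p)\le k$. Here $x_p(p)=1$, and $x_p$ vanishes at every other fixed point $p'$ with $H(p')\ge H(p)$ \cite{Ki}.

If $k\ge n$, these classes give all functions on the fixed set, and the form is diagonal. If $k<n$, divide $x_p$ by $(H(p)+1)^{d/2}$. The Gram matrix then tends to $\operatorname{diag}(1/e(p))$ as $m\to\infty$. In both cases the form is nondegenerate, of signature $\sum_{j\le k}(-1)^jb_{2j}(M)$. Since $b_{2j}(X)-b_{2j-2}(X)=b_{2j}(M)$ in this range, the lemma follows.
\end{proof}

\section{Convergence and semisimplicity}

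Let $Z$ be any closed connected Hamiltonian $S^1$-manifold with isolated fixed points. We use genus zero equivariant Gromov--Witten theory, for which see \cite{Hi}.

Choose a nearby rational invariant form, rescaled so that its equivariant class $\omega$ is integral. Choose a homogeneous $\CC[u]$-basis $\phi_a$ of $H^*_{S^1}(Z)$, and put $\tau=\sum\tau^a\phi_a$. The equivariant product at $\tau+\omega\log q$ is a power series in $(q,\tau)$ with coefficients polynomial in $u$. Modulo $q$ it is the cup product.

Let $\partial$ stand for $\partial/\partial\tau^a$ or $q\,\partial/\partial q$, and let $\phi$ be the corresponding class $\phi_a$ or $\omega$. There is a unique $L=1+O(q)$, with coefficients rational in $(u,z)$, such that
\begin{equation}\label{eq:L}
 z\,\partial L=(\phi\star)L-L\phi .
\end{equation}
Put $Y=Lq^{\omega/z}e^{\tau/z}$. The \emph{shift operator} is an invertible matrix $S$ over $\CC[u,z][[\tau]]((q))$ with
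\begin{equation}\label{eq:S}
 S(u,z)\,Y(u-z,z)=Y(u,z)\,\Delta(u,z).
\end{equation}
Here $\Delta$ is diagonal in the fixed point basis. Its entries are products of factors $(wu+jz)^{\pm1}$, with $w$ a weight and $j\in\ZZ$. See \cite{I2}, and \cite[\S3.4]{Cai} for the symplectic setting.

\begin{proposition}\label{prop:conv}
There is a $C$ such that the big quantum product of $Z$ converges absolutely at $\tau+\kappa$ whenever $\tau$ is small and $\kappa\in H^2(Z;\CC)$ satisfies $\Re\kappa(A)\le-C\omega(A)$ for all contributing classes $A$. The product is generically semisimple.
\end{proposition}

For earlier cases see \cite{I1} and \cite{LLYZ}. The first part of the proof adapts Givental's recursion \cite{Gi}. The second uses the Lagrangian property of Seidel elements, cf.\ \cite{Te}.

\begin{proof}
Set $u=1$ and $\lambda=1/z$, and work in the fixed point basis. The classical idempotents lift to $\CC[[q,\tau]]$. The corresponding characters have the form $\chi_p(\phi)=\phi(p)+\partial\delta_p$ with $\delta_p=O(q)$.

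Put $R=Le^{-\lambda\delta}$. Its coefficients are regular at $z=0$. Indeed, since the $\chi_p$ are distinct, the connection can be diagonalized over $\CC[[z,q,\tau]]$ by a matrix congruent to $1$ modulo $q$, and the solution of (\ref{eq:L}) is unique.

At order $q^d$, solving (\ref{eq:L}) means dividing by $zd-\omega(p)+\omega(p')$. So $R(0)=1$, and the poles $\lambda_0$ of $R$ are nonzero rationals with bounded denominators. Each $\lambda_0$ occurs for a bounded number of $d$, so the poles of $R^{\pm1}$ have bounded order.

Fix $\lambda_0$ and put $\epsilon=\lambda-\lambda_0$. Since $L\equiv1$ modulo $q$, the span of its rows over $\CC[[q,\tau,\epsilon]]$ is the graph of a map $K=O(q)$ from regular rows to principal parts. By (\ref{eq:L}) this span is stable under $\partial+\lambda\phi$. Hence it is stable under both the semisimple part $q\partial_q+\lambda_0\omega$ and the nilpotent part $\epsilon\omega$ of $q\partial_q+\lambda\omega$. The span therefore equals
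\[
 \cL_{\lambda_0}\,q^{-\lambda_0\omega}e^{-\lambda\tau}
\]
for a constant $\CC[[\epsilon]]$-lattice $\cL_{\lambda_0}$. At $\tau=0$ the entry $K_{pp'}$ is a monomial in $q$ of degree $\lambda_0(\omega(p)-\omega(p'))$. It vanishes unless this degree is a positive integer.

By (\ref{eq:S}) and homogeneity,
\[
 \cL_{\lambda_0-1}=\cL_{\lambda_0}\cdot\Delta(1,1/\lambda)\,(1-1/\lambda)^{(1-\lambda)c_1}.
\]
The diagonal factor on the right is holomorphic and invertible at $\lambda=\infty$. So each lattice comes from one of finitely many, with $\lambda_0$ of the same sign, by $O(|\lambda_0|)$ multiplications by uniformly bounded diagonal units.

Put $\eta=\tau+\delta$. We conclude that the principal part of $Rg$ at $\lambda_0$ is obtained from a finite jet of its regular part by a linear map of norm $O(|q|^{|\lambda_0|})$. Here $g$ is diagonal and holomorphic in $\eta$, and $\|g^{\pm1}\|\le C^{|\lambda_0|}$ on a disc of fixed radius about $\lambda_0$.

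Write $R=1+\sum(P_{\lambda_0}(\lambda)-P_{\lambda_0}(0))$, where the $P_{\lambda_0}$ are the principal parts. The relations just found form a linear system for the $P_{\lambda_0}$. For small $q$ it is a contraction in $\ell^1$, and its formal solution is unique. Hence $R$ is holomorphic in $(q,\eta)$.

Now expand $L=1+\lambda L_1+\cdots$. Equation (\ref{eq:L}) gives $\phi\star=\phi+\partial L_1$, so $L_1\cdot1=0$. In other words $\delta=-R'(0)\cdot1$. By the implicit function theorem $\delta$ converges, and hence so does $\phi\star$. The coefficients are monomials in $u$, so they converge for $|u|\le1$. The coefficient of $q^d$ is an exponential polynomial of degree $O(d)$ in the divisor variables. Bernstein's inequality therefore gives the stated absolute convergence.

For semisimplicity, combine (\ref{eq:L}) and (\ref{eq:S}):
\[
 z\,\partial S=(\phi\star)_u\,S-S\,(\phi\star)_{u-z}.
\]
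At order $z^0$ this says that $S$ is multiplication by a unit $s$. At order $z$ its diagonal part says that $\partial\log\chi_p(s)=\partial_u\chi_p(\phi)$. It follows that $s^{\pm1}$ converge at $u=1$, and hence for $|u|\le1$. It also follows that, for fixed $q\neq0$, the forms
\[
 \theta_p=\sum_a\chi_p(\phi_a)\,d\tau^a+\log\chi_p(s)\,du
\]
are closed on the semisimple locus.

Near a point with $u=0$ choose a logarithm $\log s=\sum\xi^a\phi_a$. The vector field $\partial_u-\sum\xi^a\partial/\partial\tau^a$ pairs with each $\theta_p$ to a constant, so its flow preserves the $\theta_p$. Hence it preserves the multiplication on the slices $u=\text{const}$ on the semisimple locus, and by continuity everywhere. The slice $u=0$ is thus locally isomorphic to a generic slice, which is generically semisimple.
\end{proof}

We will also use Seidel elements on $X$ \cite{MT,FOOO}. A Hamiltonian circle gives a unit of the quantum ring, and this assignment is multiplicative. Normalize it by the constant section at the maximum. Then it involves only $A=0$ and positive classes. If the circle is semifree near the maximum, its constant term in small quantum cohomology is the class of the maximal component.

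The $m+1$ circles rotating the coordinates $\zeta_i$ are conjugate, and their product rotates the fibres. So there are elements $y,s,s'$, involving only $A=0$ and positive classes, with
\begin{equation}\label{eq:seidel}
 y^{m+1}\star s=e^{t(A_0)},\qquad s\star s'=e^{t(A_1)} .
\end{equation}
Here $A_0$ is a line in an extremal section $P_p$, and $h(A_1)=0$. In small quantum cohomology the constant term of $y$ is $h$.

\section{Positive frames and the maximum principle}

Let $E$ be the Euler field of $X$, and let $\Gamma=\deg-(m+n)/2$. The eigenvalues $W_i=\chi_i(E)$ of $E\star$ are local coordinates on the semisimple locus, and $dW_i=\chi_i$. Let $\VV$ be the space of multivalued solutions of
\begin{equation}\label{eq:conn}
 z\,\partial_\phi Y=\phi\star Y,\qquad z\,\partial_zY=-(z^{-1}E\star+\Gamma)Y .
\end{equation}
The Poincar\'e pairing gives a constant form $[Y,Y']=(Y(e^{\pi i}z),Y'(z))$ on $\VV$.

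We recall the Stokes data at a point where the $W_i$ are distinct \cite{BJL,D2}. A path from $W_i$ to infinity, avoiding the other eigenvalues, determines a vector of $\VV$ up to sign. This vector is unchanged by isotopies, including those in which $t$ moves. A full system of disjoint paths gives a basis with unitriangular Gram matrix. An elementary braid replaces an adjacent pair $(Y,Y')$ by $(Y'-[Y,Y']Y,\,Y)$. The $W_i$ and the Gram matrix determine the $z$-equation and its pairing, up to holomorphic isomorphism.

An embedded arc $\gamma$ joining two eigenvalues has a \emph{Stokes number} $\mu(\gamma)$, defined up to sign. It is the Gram entry of two adjacent paths whose union is isotopic to $\gamma$. Suppose we push $\gamma$ across an eigenvalue which cuts it into $\gamma'$ and $\gamma''$. Then
\begin{equation}\label{eq:PL}
 \mu(\gamma)\quad\text{changes by}\quad\pm\mu(\gamma')\mu(\gamma'').
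\end{equation}

For the rest of this section we assume that the Gram matrices are real. The path vectors then span a real form $\VV_\RR$, invariant under all monodromies. By the \emph{structure} $(t,r)$ we mean the $z$-equation at $t$ with $z$ replaced by $z/r$. This multiplies the $W_i$ by $r$.

A structure is \emph{pure} if it has a holomorphic frame $F(z)$ on $|z|\le1$ which is real on $|z|=1$. The matrix $(F(-z),F(z))$ is then holomorphic and real on the circle, and hence constant. The structure is \emph{positive} if this matrix can be taken to be the identity. Such a frame is unique up to $O(\nu)$. Declaring $F(z)$ orthonormal defines an inner product $g_z$ on $\VV_\RR$ for each $z$ on the universal cover of the unit circle. We use the following properties.

\begin{enumerate}
\item[(a)] Purity is an open condition, and the signature is locally constant. So a pure limit of positive structures is positive.

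\item[(b)] A limit of positive structures is positive if the $g_z$, for $0\le\arg z\le2\pi$, stay in a compact set. Indeed, the coordinates of $F$ in a real flat basis, and the inverse matrices, extend by reflection to an annulus with uniform bounds. Montel's theorem then applies.

\item[(c)] Along a holomorphic curve of positive structures, $g_z$ is a harmonic map to the space of inner products. These are the $tt^*$ equations \cite{D1,He2}. The target has nonpositive curvature, so the distance between two harmonic maps is subharmonic.

\item[(d)] Suppose the curve is a disc of radius $\rho$, and the coefficient of $z^{-1}$ in the connection along it has eigenvalues at most $1/\rho$ in modulus. Then $|dg_z|\le C/\rho$ at the centre \cite[Lemma 2.7]{Si2}.
\end{enumerate}

We extend these notions to the centre of the disc
\[
 D_t=\{t+h\log Q\mid |Q|\le1\}.
\]
Near $Q=0$ the fundamental matrix is $Y=(1+O(Q))Q^{h/z}Y_0(z)$, with $Y_0h=(h/z)Y_0$. The monodromy on $\VV$ is $U=e^{2\pi ih}$. Both $H^*(X)$ and $\VV$ are free over $\CC[h]/(h^{m+1})$. Choose complements $H'$ and $\VV'$ to the images of $h$, with $\VV'$ real. Let $D$ multiply $h^jH'$ and $h^j\VV'$ by $\ell^{j-m/2}$, where $\ell=1+|\log|Q||$.

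Conjugation by $D$ multiplies an operator which raises $j$ by $k$ by $\ell^{-k}$. So $D^{-1}YD$ and $(D\,\cdot,D\,\cdot)$ converge as $Q\to0$. We call the limit the structure at $Q=0$.

\begin{lemma}\label{lem:models}
\textup{(i)} Fix a real $\mu$ with $|\mu|<2$. The structures of rank two with eigenvalues $\pm\delta$ and Stokes number $\mu$ are positive. They extend continuously, with the same $\VV_\RR$, to a positive structure at $\delta=0$.

\textup{(ii)} Fix $\rho$. For $\CC P^m$ the structures at $\tau+h\log Q$ are positive for $0\le|Q|\le\rho$ and small $\tau$.
\end{lemma}

\begin{proof}
(i) A structure is positive if the symmetrization of its Gram matrix is positive definite \cite{HS}. This covers $\delta\neq0$. Write $\mu=2\sin\pi a$ with $|a|<\frac12$. In a suitable frame the equation has $\Gamma=\operatorname{diag}(-a,a)$, and its leading term is off-diagonal with entries $\delta^{1\pm2a}$. In this frame the real solutions converge as $\delta\to0$. In the limit, $z^ae_1$ is conjugate to a multiple of $z^{-a}e_2$. So the limit has a constant real frame, and (a) applies.

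(ii) At $\tau=0$ and $Q\ne0$ the structure is the Brieskorn lattice of the tame function $x_1+\dots+x_m+Q/(x_1\cdots x_m)$ \cite{Ba}. Such lattices are positive \cite{Sa}. Up to a scalar, the structure at $Q=0$ is the $m$th symmetric power of the one for $m=1$. There the class $1$ and its conjugate form a holomorphic frame, so the structure is pure. Now use (a).
\end{proof}

\begin{lemma}\label{lem:glue}
Consider a sequence of structures whose eigenvalues fall into clusters of bounded diameter, with centres $c_a$. Suppose that $|\Re((c_a-c_b)/z_0)|\to\infty$ for $a\ne b$, where $|z_0|=1$. Use paths which leave the clusters in the direction $iz_0$. Assume that, in suitable real bases of the blocks, the following hold.
\begin{enumerate}
\item Each cluster, translated to the origin, defines a structure lying in a compact family of positive structures.
\item The Gram matrix and the inverses of its diagonal blocks are bounded.
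\end{enumerate}
Then the structures are eventually positive, and in these bases the $g_z$ stay in a compact set.
\end{lemma}

\begin{proof}
We follow \cite{D1}. The structure is obtained from the direct sum of its clusters by regluing along the rays $\pm\RR_+z_0$. The gluing matrices $S_\pm$ are real, block unipotent and bounded.

Let $\Phi_a(z)$ be the coordinates of a positive frame of the cluster $a$, extended by reflection. By (1), $\|\Phi_a^{\pm1}\|\le\exp C(|z|+|z|^{-1})$. Put $\Phi=\bigoplus e^{-c_a/z-\bar c_az}\Phi_a$. On the two rays
\[
 \|\Phi^{-1}S_\pm\Phi-1\|\le\exp\bigl(-C'(|z|+|z|^{-1})\bigr),\qquad C'\to\infty .
\]
The Riemann--Hilbert problem with these jumps therefore has a solution $\Xi$ which tends uniformly to $1$.

The matrix $\overline{\Xi(1/\bar z)}$ solves the same problem. So it equals $\Xi B$, where $B$ is constant, close to $1$, and satisfies $B\bar B=1$. Then $\Phi\,\Xi\,(1+B)/2$ gives a holomorphic frame which is real on the circle. Its pairing matrix, evaluated at $z=0$, tends to the identity.
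\end{proof}

Let $\Omega$ be the set of $(t,r)$ for which the structures along $\partial D_t$ are positive. Let $\Omega'\subset\Omega$ be the set for which they are positive on all of $D_t$, including the centre.

\begin{proposition}\label{prop:max}
The set $\Omega'$ is a union of connected components of $\Omega$.
\end{proposition}

\begin{proof}
It is open by (a). Suppose that points of $\Omega'$ converge in $\Omega$, and let $g^k_z(Q)$ be their metrics. These all have monodromy $U$. So $\operatorname{dist}(g^k_z,g^1_z)$ is a single-valued subharmonic function on the punctured disc. It is bounded near $0$, since both metrics converge after the same rescaling $D$. Hence it is bounded by its maximum on $|Q|=1$, and that maximum is bounded uniformly in $k$ and $z$. Now apply (b), after rescaling if $Q=0$.
\end{proof}

\section{The boundary of the disc}

Choose $\sigma>0$ with $\varpi+\sigma c\in\cK$. Choose a small $a>0$ outside the $\QQ$-span of the periods of this class, and put
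\[
 \varpi'=\varpi+\sigma c+ah .
\]
There is then a $\QQ$-linear map $\alpha:\RR\to\QQ$ with $\alpha(\varpi'(A))=h(A)$ for all $A$. The class $\varpi'$ is a positive combination of integral classes in $\cK$. So, after rescaling, we may assume that $\varpi'(A)\ge1$ for every positive $A$ and that $a<1$. None of these choices depends on $m$.

Consider the points
\[
 \tau-w\varpi'+h\log Q,\qquad \tau=\sum_{k\ge1}\tau_k,\quad\deg\tau_k=k .
\]
The structure constants at these points are series in the monomials $T^\beta=Q^{\alpha(\beta)}e^{-\beta w}$. We regard them as elements of the algebraically closed field of Hahn series, and write $\val$ for the leading exponent. The operator $\vartheta=Q\partial_Q$ acts by $\vartheta T^\beta=\alpha(\beta)T^\beta$. The quantum product is the cup product modulo $T$.

\begin{proposition}\label{prop:bdry}
For large $m$ and generic small $\tau$, every difference $W_i-W_j$ with $i\neq j$ has a leading exponent $\beta$ with $\beta<\sigma$ and $\alpha(\beta)>0$.
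\end{proposition}

\begin{proof}
Let $K=\max_p\varpi'(p)$ and $\varepsilon=nK/(m+1)$. We take $m$ so large that $\varepsilon<\min(\frac14,\frac\sigma2)$. Fix $p$, and let $e$ be the class dual to $P_p$, divided by $e(p)$. For homogeneous $\phi$,
\begin{equation}\label{eq:e}
 \phi\star e\equiv\phi(p)\,h^{\deg\phi}\star e\pmod T .
\end{equation}

We first claim that $e$ has an eigenvalue of valuation at most $\varepsilon$. This is an open condition on the characteristic polynomial, so it suffices to check it at $\tau=0$. By (\ref{eq:seidel}), the eigenvalues of $y^n$ have valuation at most $\varepsilon$, and
\[
 \val y^{-j}\ge-K-jK/(m+1).
\]
Moreover $e^2-y^ne=Tb$ with $\val b\ge0$. This quadratic equation also has the convergent solution
\[
 e'=-\sum_{j\ge1}C_{j-1}(Tb)^jy^{-n(2j-1)},
\]
where the $C_j$ are the Catalan numbers. Thus $(e-e')(e+e'-y^n)=0$.

If the claim failed, the second factor would be invertible, and so $e=e'$. Then $\val e^k\ge k(1-2\varepsilon)-K>0$ for a fixed $k>2K$. But $e^k\equiv h^{n(k-1)}e\not\equiv0$ modulo $T$ once $m\ge nk$. This proves the claim.

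Let $\chi$ be a character with $\val\chi(e)\le\varepsilon$, and put $x=\chi(h)$. By (\ref{eq:e}),
\[
 \chi(\phi)=\phi(p)x^{\deg\phi}+O(T^{1-\varepsilon}).
\]
Taking $\phi=e$ gives $\val x\le\varepsilon/n$, and $\val x>0$ because $h$ is nilpotent modulo $T$. The same formula shows that $\chi$ determines $p$. For $W=\chi(E)$ we get
\[
 W=f_p(x)+O(T^{1-\varepsilon}),\qquad
 f_p(x)=m_px+\sum_{k\ge2}(1-k)\tau_k(p)x^k,
\]
where $m_p=m+1+c(p)$. Since $\vartheta W=x$, it follows that $\alpha(\val x)=1/m_p$.

The automorphism $T^\beta\mapsto e^{2\pi i\alpha(\beta)}T^\beta$ fixes the structure constants. Applied to $\chi$, it produces $m_p$ characters whose values $W$ have distinct leading terms. We have $\sum_pc(p)=0$ \cite{Ha}, so $\sum_pm_p=\nu$. Thus we have found all the characters.

If $W$ and $W'$ have different leading terms, the proposition is clear for this pair. Otherwise they belong to distinct points $p,p'$ with $m_p=m_{p'}$. Then $\delta=W-W'$ satisfies
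\[
 \delta=(m_p+o(1))\,\vartheta\delta+(f_p-f_{p'})(x')+O(T^{1-\varepsilon}).
\]
The class $he$ separates $p$ from $p'$. So for generic $\tau$ the polynomial $f_p-f_{p'}$ vanishes at $0$ to some order $k\le n+1$. The displayed equation forces $\val\delta\le k\val x'\le2\varepsilon$. If $\val\delta=k\val x'$, then $\alpha(\val\delta)=k/m_p$. If $\val\delta<k\val x'$, then $\alpha(\val\delta)=1/m_p$.
\end{proof}

Fix such $m$ and $\tau$, with $m$ large enough for Lemma~\ref{lem:morse}. The series converge absolutely. So, as $\Re w\to\infty$, each $W_i-W_j$ is asymptotic to its leading term, uniformly in $\Im w$ and for $Q$ near the unit circle. In particular, for large $\Re w$,
\begin{equation}\label{eq:out}
 \Re\,Q\partial_Q\log(W_i-W_j)>0\qquad\text{on }|Q|=1 .
\end{equation}

\section{The interior of the disc}

We now assume $(*)$. Fix a large $w$, and let $t$ be a generic point close to $\tau-w\varpi'$. Then (\ref{eq:out}) holds on $\partial D_t$. We begin by describing how eigenvalues collide in $D_t$.

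By $(*)$ and \cite[Chapter~4]{He1}, the multiplication at a generic point of the caustic is of type $I_2(k)\times A_1^{\nu-2}$. So at a collision with $Q\ne0$ exactly two eigenvalues meet. In a local coordinate $v$ they are
\begin{equation}\label{eq:pair}
 W_\pm=W_0(v)\pm v^{k/2},\qquad k\ge2,
\end{equation}
with $W_0$ holomorphic. The case $k=2$ is that of a collision off the caustic.

Let $\mu$ be the Stokes number of the short segment joining $W_+$ to $W_-$. Successive half-turns produce vectors with $Y_{j+1}=\mu Y_j-Y_{j-1}$. Flat sections are single-valued in $v$, so $Y_k=\pm Y_0$. Hence $\mu=2\cos(\pi j/k)$ for some $0<j<k$. In particular $\mu$ is real and $|\mu|<2$.

\begin{lemma}\label{lem:centre}
Near $Q=0$ the eigenvalues form $N$ clusters
\[
 W_a+\gamma_aQ^{1/(m+1)}+O(Q^{2/(m+1)}),\qquad\gamma_a\ne0 .
\]
The $W_a$ are distinct, no three of them are collinear, and $(\gamma_a/\gamma_b)^{m+1}\notin\RR$ for $a\ne b$. Each cluster has the Gram matrix of $\CC P^m$.
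\end{lemma}

\begin{proof}
At $Q=0$ only curves in the fibres contribute. So $h\star$ is the cup product, and the quotient of the algebra by $h$ is the quantum cohomology of $M$. This quotient is generically semisimple by Proposition~\ref{prop:conv}. The algebra is therefore a sum of $N$ copies of $\CC[h]/(h^{m+1})$. The $W_a$ are independent coordinates, so they are in general position.

Extend one summand over power series in $Q$, with coefficients in the Novikov field of the other variables. By (\ref{eq:seidel}), $y^{m+1}$ is $Q$ times a unit. So the quotient by $y$ has length one, and the summand is a discrete valuation ring. Its maximal ideal is $(h,Q)$ and $Q$ has order $m+1$, so $h$ has order one. Since $Q\partial_QW=\chi(h)$, we get $\gamma_a\ne0$ for generic $t$.

Now vary $t$ in the direction of $h$ times the $a$th idempotent. By $dW=\chi$, this changes $\log\gamma_a$ at the rate $1/(m+1)$ and fixes $\gamma_b$ to first order. So the ratios $\gamma_a/\gamma_b$ are not constant.

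Finally, let $Y_a$ be the vector of a path which leaves the cluster $a$ radially. The vectors $Y_a,UY_a,\dots,U^mY_a$ come from disjoint paths. Since $(U-1)^{m+1}=0$, the function $[Y_a,U^jY_a]$ is a polynomial in $j$ of degree at most $m$. By triangularity it equals $1$ at $j=0$ and vanishes at the $m$ adjacent integers on one side. This determines it, and the same argument applies to $\CC P^m$.
\end{proof}

The next proof is an induction on the length of segments, of the kind used in wall-crossing \cite{CV,KS}.

\begin{proposition}\label{prop:real}
The Gram matrices of $X$ are real.
\end{proposition}

\begin{proof}
At a point of $D_t$ with distinct eigenvalues, call the segment $[W_i,W_j]$ \emph{bad} if its Stokes number is not real. If other eigenvalues lie on the segment, we allow any way of passing them. By (\ref{eq:PL}) it suffices to show that there are no bad segments.

Suppose there are, and let $d$ be the infimum of their lengths. Take a minimizing sequence, with $Q\to Q_*$. Segments within a colliding group are not bad, so $d>0$. By (\ref{eq:PL}), crossing an eigenvalue which stays away from both endpoints does not affect badness, since the two pieces are then shorter than $d$. There are three cases.

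\emph{Neither endpoint is involved in a collision at $Q_*$.} Then the segment is bad at all nearby points with distinct eigenvalues. So $|W_i-W_j|$ has a local minimum at $Q_*$. On the boundary this contradicts (\ref{eq:out}). In the interior it makes $W_i-W_j$ constant, and continuation to the boundary again contradicts (\ref{eq:out}).

\emph{One endpoint is one of the $W_\pm$ in \textup{(\ref{eq:pair})}.} The Stokes numbers of the two segments $[W_\pm,W_j]$ change, modulo $\RR$, by real invertible substitutions. So one of the two is bad for every small $v\neq0$. Say that $[W_+,W_j]$ is bad at some generic $v$, and write
\[
 W_+-W_j=f_0+f_1v^l+\cdots,\qquad f_1\neq0,\quad|f_0|=d .
\]
If $l<k/2$, both segments have the same first variation, and both are shorter than $d$ in some direction. Suppose $l\ge k/2$. The segment $[W_+,W_j]$ stays bad until $W_-$ crosses it, that is, on a sector of limiting opening $4\pi/k\ge2\pi/l$. This sector contains a direction in which the length is less than $d$. In both cases we have a contradiction.

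\emph{$Q_*=0$.} The endpoints lie in different clusters $a$ and $b$, and $d=|W_a-W_b|$. Lead the paths from both clusters to the midpoint of $[W_a,W_b]$, and from there side by side to infinity. The Stokes number between $U^iY_a$ and $U^jY_b$ is then $P(j-i)$, for a polynomial $P$ of degree at most $m$. The Stokes numbers of segments between the two clusters are real combinations of values of $P$.

Let $\theta_i$ and $\theta'_j$ be the angular positions of the starting points of these two paths. We measure each from the direction facing the other cluster, and lift it to $\RR$ along the path. If both angles lie in $(-\pi/2,\pi/2)$ and $|Q|$ is small, the arc is isotopic to a segment shorter than $d$. In that case $P(j-i)$ is real.

Changing $\arg Q$ moves both angles equally. So we can arrange this whenever $|\theta_i-\theta'_j|<\pi$, which confines $j-i$ to an open interval of length $m+1$. The endpoints of the interval are not integers, because $(\gamma_a/\gamma_b)^{m+1}\notin\RR$. Thus $P$ is real at $m+1$ integers, and hence at all of them. This is a contradiction.
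\end{proof}

\begin{proposition}\label{prop:start}
The point $(t,r)$ lies in $\Omega'$ for all large $r$.
\end{proposition}

\begin{proof}
Let $r\to\infty$ and $Q\to Q_*$ along a sequence with distinct eigenvalues. Group the $rW_i$ which stay at bounded distance from one another. After passing to a subsequence, the distances between groups tend to infinity and their directions converge. So we can choose $z_0$ as in Lemma~\ref{lem:glue}. The $W_i$ have convergent Puiseux expansions at $Q_*$. Hence only finitely many systems of paths occur, and we may fix one.

A group is a single point, a pair (\ref{eq:pair}), or a cluster from Lemma~\ref{lem:centre}. Single points are positive, and pairs are covered by Lemma~\ref{lem:models}(i).

For a cluster put $x=r\gamma_aQ^{1/(m+1)}/(m+1)$, which is bounded. The translated eigenvalues are the branches of $(m+1)x+O(x^2/r)$. They are the eigenvalues of $\CC P^m$ at a point $\tau'+h\log x^{m+1}$, with $\tau'$ small and holomorphic in $x^{m+1}$. This follows from the implicit function theorem, since the linearization $\tau'\mapsto\sum_{k=0}^m\tau'_k(x^{m+1})x^k$ is bijective. So Lemma~\ref{lem:models}(ii) applies, in the bases rescaled by $D$.

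The form $[\ ,\ ]$ is invariant under $U$, so $[h^iY,h^jY']=0$ for $i+j>m$. The Gram matrix therefore stays bounded in the rescaled bases, and its diagonal blocks have constant determinant. Lemma~\ref{lem:glue} now shows that the structures in the sequence are eventually positive.

It remains to treat the collision points themselves. Suppose that positivity fails at such a point $Q_*$ for a sequence $r\to\infty$. By (b), we can choose $Q$ so close to $Q_*$ that the metrics $g_z(Q)$, rescaled if $Q_*=0$, leave every compact set. This contradicts the last assertion of Lemma~\ref{lem:glue}.
\end{proof}

\section{The Lefschetz operators}

We first lower $r$.

\begin{proposition}\label{prop:pos}
For large $L_0$, the set
\[
 \{(\tau-w\varpi',r)\mid\Re w\ge L_0,\ r\ge e^{\sigma\Re w}\}
\]
lies in $\Omega'$. So does its closure modulo $2\pi iH^2(X;\ZZ)$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:glue} on $|Q|=1$, with single points as clusters. By Proposition~\ref{prop:bdry}, $r|W_i-W_j|\to\infty$ uniformly as $L_0\to\infty$. We can choose the paths at a definite angle to the finitely many differences.

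The directions of these differences barely move as $\Re w$ decreases to a fixed large $L_1$, so the Gram matrix does not change. For $\Re w=L_1$ the parameters lie, modulo periods, in a compact set on which the eigenvalues are distinct. Hence the Gram matrices are bounded.

So the set and its closure lie in $\Omega$. For large $r$, a fixed neighbourhood of $\tau-w\varpi'$ also lies in $\Omega$, and we may take the point $t$ of \S5 in it. The result follows from Propositions~\ref{prop:max} and~\ref{prop:start}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
Multiplying the $W_i$ by $e^{\sigma w}$ amounts to following the Euler field for time $\sigma w$. Take $\log Q=-\xi-\sigma(m+1)w$. Then Proposition~\ref{prop:pos} says that the structure $(t',1)$ is positive at
\[
 t'=\sum_{k\ge1}e^{(1-k)\sigma w}\tau_k-w(\varpi+ah)-\xi h,
 \qquad\Re w\ge L_0,\quad\Re\xi\ge0 .
\]
Let $g(w,\xi)$ be its metric at $z=1$, extended to a Hermitian metric on $\VV$. At $t'$ the product is exponentially close to the cup product. So classes of positive degree have exponentially small eigenvalues. By (d), for each $b>0$,
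\begin{equation}\label{eq:lip}
 |dg|\le C/\Re w\qquad\text{if }\Re w\ge2L_0,\quad\Re\xi\ge b\Re w .
\end{equation}
We identify $\VV$ with $H^*(X;\CC)$, so that the flat sections at $z=1$ are $(1+o(1))e^{t'}v$.

Let $N_b$ be the cup product with $\varpi+(a+b)h$. We claim that its weight filtration is
\begin{equation}\label{eq:wt}
 \mathcal W_j=\{v\mid |v|^2_{g(L,bL)}=O(L^j)\text{ as }L\to\infty\}.
\end{equation}
This is Simpson's norm estimate \cite{Si1}. Since $N_b$ need not be rational, we give the argument.

Complete $N_b$ to an $\mathfrak{sl}_2$-triple with $[\Theta,N_b]=-2N_b$. For a norm adapted to the triple, the metric
\[
 \bigl\|(\Re w)^{\Theta/2}e^{-i(\Im w)N_b}v\bigr\|^2
\]
is a totally geodesic, hence harmonic, function of $w$. Its distance to $g(w,bw)$ is subharmonic. On the line $\Re w=2L_0$ this distance is bounded. Indeed, modulo periods the line lies in a compact set of positive structures, by Proposition~\ref{prop:pos}. By (\ref{eq:lip}) the distance is then $O(\log\Re w)$ on the half-plane. By Phragm\'en--Lindel\"of it is bounded, which proves (\ref{eq:wt}).

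By (\ref{eq:lip}) again, $g(L,bL)$ and $g(L,b'L)$ stay at bounded distance. So the weight filtration of $N_b$ does not depend on $b>0$. For $b=1-a$ it is the filtration by degree, by Lemma~\ref{lem:morse}. Hence $\varpi+(a+b)h$ satisfies hard Lefschetz on $X$ for every $b>0$. By continuity it also satisfies the Hodge--Riemann relations.

We finish with the descent lemma \cite[\S3]{Ca}. Let $N_0$ polarize a Hodge--Lefschetz module. Let $h$ be a commuting operator of degree one, compatible with the pairing, such that $h+\lambda N_0$ is also a polarization for every $\lambda>0$. The lemma says that $N_0$ then polarizes the image of $h$, with weight lowered by one.

Apply this $m$ times, with $N_0$ ranging over the $N_b$. The image of $h^m$ is $H^*(M)$ with its Poincar\'e pairing, and each $N_b$ acts on it by $[\omega]$. This proves the theorem.
\end{proof}

\section{Application: Duistermaat--Heckman functions}

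The Duistermaat--Heckman function $f$ is the density of the push-forward of $\omega^n$ by $H$.

\begin{theorem}
Suppose that $(*)$ holds for all the spaces \textup{(\ref{eq:X})}. Then $f$ is log-concave for every Hamiltonian circle action with isolated fixed points on a closed connected manifold.
\end{theorem}

\begin{proof}
Fix $R>\max H-\min H$, and let $t$ lie in the interior of $H(M)$. Reduce $\CC^{k+1}\times\CC^{k+1}\times M$ by the two-torus at the level
\[
 |\zeta|^2=R-t+H,\qquad|\zeta'|^2=R+t-H .
\]
The result is a bundle over $\CC P^k\times\CC P^k$, and it has a Hamiltonian circle action with isolated fixed points. Its symplectic class is affine in $t$, and its volume is a constant multiple of
\[
 V_k(t)=\int\bigl(R^2-(x-t)^2\bigr)^kf(x)\,dx .
\]
By Theorem~\ref{th:1} it satisfies the Hodge--Riemann relations in degree one. These imply that $\log V_k$ is concave. After normalization $V_k$ tends to $f$ as $k\to\infty$, so $\log f$ is concave.
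\end{proof}

\end{document}
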